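# THE BENJAMINI–HOCHBERG PROCEDURE UNDER INDEPENDENCE AND POSITIVE DEPENDENCE OF FINITE ORDER

Claude

*Autonomous unpublished manuscript*

The Simes test and the Benjamini–Hochberg (BH) procedure are valid when the $p$-values are mutually independent or multivariate totally positive of order two (MTP$_2$). This article determines what remains of these results when the assumption is made only on the $k$th order joint distributions, for a fixed $k\ge 2$. Pairwise independence is shown to remove the logarithmic dependence of the error bounds on the number of tests. Under $k$-wise independence, the largest size of the Simes test is $\alpha+\{(1-1/k)^{k-1}+o(1)\}\alpha^k\log(1/\alpha)$ as $\alpha\to0$, while the largest false discovery rate (FDR) of the BH procedure is $\{1+o(1)\}\alpha\log(1/\alpha)$. For fixed $\alpha$, the largest FDR converges as $k\to\infty$ to exactly $2\alpha-\alpha^2$, so no finite order of independence gives control at $\alpha$. Positive dependence of finite order gives no protection at all: the FDR can be arbitrarily close to one when every $k$ of the $p$-values are MTP$_2$.

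**1. Introduction.** The test of Simes [18] and the FDR procedure of Benjamini and Hochberg [3] were first justified for mutually independent $p$-values, and later under positive dependence [4, 15]. These are assumptions on the joint distribution of all $n$ $p$-values, which is rarely known when $n$ is large. Without them, the error rate at nominal level $\alpha$ is bounded by

$$\alpha\sum_{r=1}^n\frac1r,\tag{1.1}$$

and this cannot be improved in general [4, 10, 11].

Bounds free of $n$ have since been found for other models. Su [19] showed that a bound for the Simes test on the true null hypotheses yields a bound on the FDR. Chi, Ramdas and Wang [5] obtained both kinds of bound under negative dependence. For normal statistics, Dobriban [6] and Lei [13] showed that the FDR can exceed $\alpha$, Wei [20] bounded it by a multiple of $\alpha\log(1/\alpha)$, and Lyu and Wang [14] and Zhang [21] studied the Simes test at small levels. Exchangeability alone does not validate that test [9]. The conditions under which these bounds are proved again restrict the joint distributions of every order.

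Sarkar [16, 17] proposed working with the $k$th order joint null distributions instead, and used them to construct procedures controlling the $k$-FWER and the $k$-FDR. We use this idea for a question that is not treated there. *Do the theorems on the original Simes and BH procedures survive if independence, or positive dependence, is assumed only of every $k$ of the $p$-values?* To our knowledge this has not been answered for any fixed $k\ge2$, and no bound free of $n$ was available in either case.

Let $V$ and $R$ be the numbers of false rejections and of all rejections made by the BH procedure at level $\alpha\in(0,1)$. Put $\mathrm{FDP}=V/\max(R,1)$ and $\mathrm{FDR}=E(\mathrm{FDP})$. The $n_0=\pi_0n$ null $p$-values are $U(0,1)$ throughout, and the nonnull ones have arbitrary marginal distributions. The $p$-values are *$k$-wise independent* if every set of at most $k$ of them is independent. Consider the supremum of the FDR over all $n$ and all $k$-wise independent $p$-values. We denote it by

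- $A_k(\alpha)$, if there is no further restriction;
- $B_k(\alpha)$, if the vector of null $p$-values is also independent of the vector of nonnull $p$-values;
- $S_k(\alpha)$, if all null hypotheses are true, in which case the FDR is the size of the Simes test.

For every fixed $k\ge2$ we prove that, as $\alpha\to0$,

$$S_k(\alpha)=\alpha+\Big\{\Big(1-\frac1k\Big)^{k-1}+o(1)\Big\}\alpha^k\log\frac1\alpha,\qquad A_k(\alpha)=\{1+o(1)\}\,\alpha\log\frac1\alpha.\tag{1.2}$$

For every fixed $\alpha$ we prove that

$$2\alpha-\alpha^2\le B_k(\alpha)\le 9\alpha,\qquad \lim_{k\to\infty}A_k(\alpha)=\lim_{k\to\infty}B_k(\alpha)=2\alpha-\alpha^2.\tag{1.3}$$

With MTP$_2$ in place of independence, the supremum equals one for all $k$ and $\alpha$.

Three devices are taken from [16]. An event concerning order statistics is bounded by counting $k$-subsets of small $p$-values. A set of $p$-values is left out, so that the count of the others can be examined conditionally. Finally, the 2-FDR is treated as an error rate of its own. The lower bounds come from distributions that agree with a reference model in all marginals of order $k$.

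Section 2 deals with the Simes test, Section 3 with the FDR, and Section 4 with positive dependence.

It is convenient to describe the procedure on the scale of ranks. Put $X_i=nP_i/\alpha$, so that a null $X_i$ is uniform on $(0,n/\alpha)$. Let $N(s)=\#\{i:X_i\le s\}$, and let $N_0(s)$ and $N_1(s)$ be the corresponding counts for the true and the false null hypotheses. We call an integer $r\ge1$ a *crossing* if $N(r)\ge r$. The Simes test rejects if there is a crossing. In the BH procedure, $R$ is the largest crossing, or zero if there is none, and $N(R)=R$ and $V=N_0(R)$.

**2. The Simes test under $k$-wise independence.** All null hypotheses are true in this section, except in Lemma 2.4, which allows any marginal distributions. Write $X_J=\max_{i\in J}X_i$. We begin with Lemma 2.1 of [16], applied with the constants $c_r=\min(r,m)$.

LEMMA 2.1. *For any joint distribution and $k\le m\le n$,*

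$$Pr\Big\{\bigcup_{r=k}^m(N(r)\ge r)\Big\}\le\sum_{|J|=k}\Big[Pr\{X_J\le k\}+\sum_{r=k+1}^m\binom rk^{-1}Pr\{r-1<X_J\le r\}\Big].\tag{2.1}$$

For independent $p$-values the right-hand side grows like $\log m$. We therefore use it only for ranks below $1/\alpha$. The larger ranks are covered by the next two lemmas, the first of which is in the spirit of Etemadi's [7] strong law.

LEMMA 2.2. *Let $G(s)$, $s\ge0$, be a nondecreasing random function. Suppose that its mean $\mu$ satisfies $\mu(0)=0$ and $|\mu(s)-\mu(s')|\le\alpha|s-s'|$, and that $\operatorname{Var}G(s)\le\alpha s$. Then, for $m>0$ and $0<\varepsilon\le1$,*

$$Pr\{G(s)\ge s\text{ for some }s\ge m\}\le\frac{\alpha}{m\,g(\alpha)},\tag{2.2}$$

$$Pr\{|G(s)-\mu(s)|\ge\varepsilon s\text{ for some }s\ge m\}\le\frac{54}{m\varepsilon^3},\tag{2.3}$$

*where $g(\alpha)=\int_1^{1/\alpha}(1-\alpha u)^2u^{-3}\,du=\frac12-2\alpha+\frac32\alpha^2+\alpha^2\log(1/\alpha)$.*

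PROOF. Let $Y_m=\int_m^\infty\{G(s)-\mu(s)\}^2s^{-3}\,ds$, so that $E(Y_m)\le\alpha/m$.

If $G(s_0)\ge s_0$ with $s_0\ge m$, then $G(s)-\mu(s)\ge s_0-\alpha s\ge0$ on $[s_0,s_0/\alpha]$. Hence $Y_m\ge g(\alpha)$.

If $|G(s_0)-\mu(s_0)|\ge\varepsilon s_0$ with $s_0\ge m$, then $|G-\mu|\ge\varepsilon s_0/2$ on an interval of length $\varepsilon s_0/2$ having $s_0$ as an endpoint. This interval lies in $[m/2,3s_0/2]$, so $Y_{m/2}\ge\varepsilon^3/27$.

Markov's inequality now gives both bounds. □

LEMMA 2.3. *Let the $p$-values be $k$-wise independent, $k\ge2$. If $\alpha\le1/8$ and $m\ge4k$ is an integer, the probability of a crossing $r\ge m$ is at most $C_k\alpha^{k-1}/m$, where $C_k$ depends only on $k$.*

PROOF. Let $s=2^jm$ and $\lambda=2\alpha s\le s/4$. Let $N^{(-J)}$ be the count with the indices in $J$ left out, and put

$$Y=\sum_{|J|=k-2}I(X_J\le2s)\,\{N^{(-J)}(2s)-\lambda\}_+^2,$$

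where the indicator is one if $J$ is empty. Given $X_J\le2s$, the other variables are pairwise independent with unchanged marginals. The conditional mean and variance of $N^{(-J)}(2s)$ are therefore at most $\lambda$, and $E(Y)\le\lambda^{k-1}$.

A crossing in $[s,2s)$ implies $N(2s)\ge s$, and then $Y\ge\binom{s}{k-2}(s/2)^2\ge s^k/(4k^{k-2})$. Its probability is thus at most $4k^{k-2}(2\alpha)^{k-1}/s$. Now sum over $j\ge0$. □

The smallest ranks are handled by comparison with full independence. This use of the Bonferroni inequalities is standard for $k$-wise independent variables; see [8].

LEMMA 2.4. *Let $X$ be $k$-wise independent, and let $\tilde X$ have independent components with the same marginals. Let $0\le\phi\le1$ depend only on which components are at most $m$ and on their values. Then, with $\Lambda=E\{N(m)\}$,*

$$E\{\phi(X)\}\le E\{\phi(\tilde X)\}+2(2\Lambda)^k/k!.\tag{2.4}$$

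PROOF. Fix $J$ with $|J|=j\le k$. The event that $J$ is exactly the set of components not exceeding $m$ contributes

$$E[\phi_J(X_i,i\in J)\,I(X_J\le m)\,I\{N^{(-J)}(m)=0\}]$$

for some $0\le\phi_J\le1$. The last indicator lies between the partial sums of $\sum_l(-1)^l\binom{N^{(-J)}(m)}{l}$ that end at $l=k-j-1$ and at $l=k-j$.

The two resulting bounds involve at most $k$ variables at a time, so they are the same for $X$ and $\tilde X$. They differ from each other by at most $Pr\{X_J\le m\}\Lambda^{k-j}/(k-j)!$. The sum of these differences over $J$ is at most $\sum_j\Lambda^k/\{j!(k-j)!\}=(2\Lambda)^k/k!$. Finally, $Pr\{N(m)>k\}\le E\binom{N(m)}k\le\Lambda^k/k!$. □

2.1. *A second order bound.* Our first theorem needs only

$$Pr\{\max(P_i,P_j)\le t\}\le t^2\qquad\text{for all }t\in(0,1)\text{ and }i\ne j.\tag{2.5}$$

This covers pairwise independence and pairwise negative quadrant dependence.

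THEOREM 2.1. *Assume (2.5) and $\alpha\le0.3$. For every $n$,*

$$Pr\Big\{\bigcup_{r=2}^n(P_{r:n}\le r\alpha/n)\Big\}\le\alpha^2\{2\log(1/\alpha)+8\},\tag{2.6}$$

*where $P_{1:n}\le\cdots\le P_{n:n}$ are the ordered $p$-values. Hence the size of the Simes test is at most $\alpha+\alpha^2\{2\log(1/\alpha)+8\}$.*

PROOF. Let $m=\lceil1/\alpha\rceil$. The weights in (2.1) decrease with $r$. By summation by parts, we may therefore replace each $Pr\{X_J\le r\}$ there by its upper bound $(\alpha r/n)^2$. The probability of a crossing $r$ with $2\le r<m$ is thus at most

$$\alpha^2\Big\{2+\sum_{r=3}^{m-1}\Big(\frac1r+\frac1{r-1}\Big)\Big\}\le\alpha^2\Big\{2+\log\frac{(m-1)^2}{3.75}\Big\}\le\alpha^2\{2\log(1/\alpha)+0.68\}.$$

Here we used $1/r\le\log\{(r+\frac12)/(r-\frac12)\}$.

By (2.5), $\operatorname{Var}N(s)\le\alpha s$. Also, $g$ is decreasing and $g(0.3)>1/7$. So (2.2) bounds the probability of a crossing $r\ge m$ by $7\alpha^2$. The rank $r=1$ contributes at most $\alpha$. □

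REMARK 2.1. Since $g(0.05)>0.41$, the proof bounds the size at $\alpha=0.05$ by $0.073$ for all $n$. In comparison, (1.1) is about $0.49$ at $n=10^4$.

An example is the family of tests of all pairwise correlations among independent normal variables. The centered and normalized data columns are independent and uniform on a sphere. Conditioning on a shared column shows that any two sample correlations are independent, although the three among a triple of variables are not.

2.2. *The exact excess size.* For general $k$, Lemmas 2.1, 2.3 and 2.4 bound the excess size by $\{k+o(1)\}\alpha^k\log(1/\alpha)$. The sharp constant is obtained by counting only those $k$-subsets whose members are close to one another.

THEOREM 2.2. *For fixed $k\ge2$,*

$$\lim_{\alpha\to0}\frac{S_k(\alpha)-\alpha}{\alpha^k\log(1/\alpha)}=\Big(1-\frac1k\Big)^{k-1}.$$

PROOF. Put $\theta=k/(k-1)$, so that the asserted limit is $\theta^{1-k}$.

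*Upper bound.* Fix $b>1$. Let $I_0=(0,1]$, and let $I_j=(b^{j-1},b^j]$ for $1\le j\le j^*=\lceil\log(1/\alpha)/\log b\rceil$. Let $\nu_j$ be the number of $X_i$ in $I_j$, and define

$$\Psi=\sum_{j=0}^{j^*}k!\binom{\nu_j}{k}b^{-jk}.$$

By $k$-wise independence, $E(\Psi)\le\alpha^k\{1+j^*(1-1/b)^k\}$.

Choose $l_0$ such that $b^{l-1}-k(l+1)\ge b^{l-2}$ for all $l\ge l_0$. Suppose there is a crossing in $I_l$, where $l_0\le l\le j^*$. Since $(\nu-k)_+^k\le k!\binom\nu k$, Hölder's inequality gives

$$b^{l-2}\le\sum_{j\le l}(\nu_j-k)_+\le\Psi^{1/k}\Big(\sum_{j\le l}b^{j\theta}\Big)^{1/\theta}\le\Psi^{1/k}\,b^l(1-b^{-\theta})^{-1/\theta}.$$

The probability of a crossing in $(b^{l_0},1/\alpha]$ is therefore at most

$$\frac{b^{2k}\alpha^k\{1+j^*(1-1/b)^k\}}{(1-b^{-\theta})^{k-1}}.$$

A crossing $r\le b^{l_0}$ has probability at most $\alpha+O(\alpha^k)$. This follows from Lemma 2.4, because the Simes test has size exactly $\alpha$ under independence [18]. A crossing $r>1/\alpha$ has probability $O(\alpha^k)$, by Lemma 2.3. The upper limit of the ratio in the theorem is thus at most

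$$\frac{b^{2k}(1-1/b)^k}{(1-b^{-\theta})^{k-1}\log b},$$

which tends to $\theta^{1-k}$ as $b\downarrow1$.

*Lower bound.* Fix $0<\varepsilon\le4^{-k}/2$. Let $T=\lfloor\varepsilon/\alpha\rfloor$ and $n\ge T$, and let $\mathcal U$ be the distribution of $X$ under independence. Put $f(u)=\theta u^{\theta-1}/(1-\varepsilon^\theta)$ on $(\varepsilon,1]$ and $f=0$ elsewhere. Let $F_r$ be the distribution with density $f(x/r)/r$, and let $F$ be uniform on $(T,n/\alpha)$.

For a set $A$ of $r$ indices,

$$F_r^{\otimes A}\otimes F^{\otimes A^c}=\sum_{J\subseteq A}(F_r-F)^{\otimes J}\otimes F^{\otimes J^c}.\tag{2.7}$$

Let $\sigma_r$ be the average of the left-hand side over $A$. Let $\rho_r$ be the corresponding average of the sum of the terms with $|J|\le k$. Each term with $|J|>k$ has more than $k$ factors of total mass zero, so all its $k$th order marginals vanish. Hence

$$\mathcal V=\mathcal U+\sum_{k/\varepsilon^2\le r\le T}w_r(\sigma_r-\rho_r),\qquad w_r=\frac{\gamma\alpha^k}{r},\quad\gamma=\theta^{1-k}(1-\varepsilon)^{k+2},$$

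has the same $k$th order marginals as $\mathcal U$. It is a probability measure provided that $\rho=\sum w_r\rho_r$ satisfies $|\rho|\le\mathcal U$, which we now check.

Expanding the products gives $\rho_r=\sum_{|C|\le k}d_{r,|C|}\,F_r^{\otimes C}\otimes F^{\otimes C^c}$, where

$$d_{r,j}=\frac{\binom rj}{\binom nj}\sum_{l=0}^{k-j}(-1)^l\binom{r-j}{l},\qquad|d_{r,j}|\le\Big(\frac rn\Big)^j(r+1)^{k-j}.$$

Consider the set on which exactly the components in $C$ lie in $(0,T]$, where $|C|=j$. With respect to Lebesgue measure in these components and $F$ in the others, $\mathcal U$ has density $(\alpha/n)^j(1-\alpha T/n)^{n-j}\ge(1-\varepsilon)(\alpha/n)^j$ there. Therefore

$$\Big|\frac{d\rho}{d\mathcal U}\Big|\le\frac\gamma{1-\varepsilon}\sum_r\frac{\{\alpha(r+1)\}^{k-j}}r\prod_{i\in C}f(x_i/r).\tag{2.8}$$

If $j<k$, use $f\le4$ and $\alpha(r+1)\le2\alpha r\le1$. The right-hand side is then at most $2\varepsilon4^k\le1$.

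If $j=k$, note that $f(x/r)$ vanishes unless $r\ge x>k/\varepsilon$, and that $k(\theta-1)=\theta$. Hence

$$\sum_r\frac{f(x/r)^k}r\le\frac{\theta^k}{(1-\varepsilon)^k}\Big(\frac1\theta+\frac\varepsilon k\Big)\le\frac{\theta^{k-1}(1+\varepsilon)}{(1-\varepsilon)^k}.$$

By Hölder's inequality, (2.8) is at most $1-\varepsilon^2$. This proves $|\rho|\le\mathcal U$.

Under $\sigma_r$, the rank $r$ is a crossing. The measure $\rho$ is carried by configurations with at most $k$ components in $(0,T]$, all larger than $k$. These have no crossing $r\le T$. So $|\rho|$ gives the rejection region a mass of at most $\mathcal U\{\text{a crossing }r>T\}$, which is $O(\alpha^k)$ for fixed $\varepsilon$ by Lemma 2.3. The size under $\mathcal V$ is consequently at least

$$\alpha+\sum_rw_r-O(\alpha^k)=\alpha+\gamma\alpha^k\log(1/\alpha)-O(\alpha^k).$$

Let $\alpha\to0$ and then $\varepsilon\to0$. □

**3. The FDR under $k$-wise independence.** We now allow false null hypotheses. In contrast to the size of the Simes test, the FDR is affected at first order in $\alpha$.

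3.1. *Bounds free of the number of tests.* In the terminology of [16], $E\{\mathrm{FDP}\cdot I(V\ge2)\}$ is the 2-FDR. Thus

$$\mathrm{FDR}=E\{\mathrm{FDP}\cdot I(V=1)\}+2\text{-FDR}.\tag{3.1}$$

We apply the linking argument of Su [19] to the two terms separately. It turns out that only the first can carry a logarithm.

THEOREM 3.1. *Let the null $p$-values satisfy (2.5), and put $a=\pi_0\alpha>0$. Whatever the joint distribution is otherwise,*

$$2\text{-FDR}\le8a\qquad\text{and}\qquad\mathrm{FDR}\le a\{\log(1/a)+9\}.$$

*If the vector of null $p$-values is independent of the vector of nonnull $p$-values, then $\mathrm{FDR}\le9a$.*

PROOF. If $V=v\ge1$ and $\mathrm{FDP}\ge x$, the $v$th smallest null $p$-value is at most $\alpha R/n\le(a/x)v/n_0$. Apply (2.6) to the null $p$-values at level $u=a/x$ when $u\le0.3$, and use the bound one otherwise. Integration over $x$ gives

$$2\text{-FDR}\le a\Big[\int_0^{0.3}\{2\log(1/u)+8\}\,du+\int_{0.3}^\infty u^{-2}\,du\Big]<8a.$$

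In the same way, $Pr\{V=1,\mathrm{FDP}\ge x\}\le\min(1,a/x)$. So the first term of (3.1) is at most $a\{1+\log(1/a)\}$.

For the last assertion, condition on the nonnull $p$-values, and let $r^*=\max\{r\ge1:N_1(r)+1\ge r\}$. If $V=1$, then $N_1(R)=R-1$, so $R\le r^*$. Then $N_0(r^*)\ge1$, so $r^*$ is a crossing and $R=r^*$. The first term of (3.1) is therefore conditionally at most $Pr\{N_0(r^*)\ge1\}/r^*\le a$. □

3.2. *Independence of a fixed order.* The logarithm in Theorem 3.1 cannot be removed by independence of any fixed order. The example below combines the familiar parity construction of $k$-wise independent bits with the tribes function of Ben-Or and Linial [1].

THEOREM 3.2. *For fixed $k\ge2$, $A_k(\alpha)=\{1+o(1)\}\alpha\log(1/\alpha)$ as $\alpha\to0$.*

PROOF. The upper bound follows from Theorem 3.1. For the lower bound, put

$$w=k+1,\qquad H=\lceil\log(1/\alpha)\rceil,\qquad T=\lfloor1/(\alpha H)\rfloor.$$

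Take $\lfloor T/(2w)\rfloor$ blocks of $w$ false null hypotheses each, and take $n$ so large that $n\ge T$ and $\pi_0\ge1-\alpha$. Let the null $p$-values be mutually independent, and let $j$ be the smallest null $X_i$ rounded up to an integer.

Each $X_i$ in block $b$ is either $bw+1$ (*early*) or $bw+2$ (*late*). Call block $b$ *active* if $\lceil j/w\rceil\le b<\lceil j/w\rceil+H$. Given the null $p$-values, let the blocks be independent. An active block is uniform over the patterns with an even number of late members. Every other block is uniform over the patterns with an odd number.

In both cases, any $k$ members of a block are independent and equally likely to be early or late. Hence any $k$ nonnull $p$-values and all the null $p$-values are mutually independent.

For $1\le l\le T/4$, let $E_l$ be the event that $j=l$, that $N_0(T)=1$, and that $N_0(r)<r/2$ for all $r>T$. Leave out the null variable that falls in $(l-1,l]$. The probability that another one is at most $T$ is at most $1/H$. The probability that the last condition fails is $O(1/T)$, by (2.3) with $\varepsilon=1/4$. Thus $Pr(E_l)\ge\{1-o(1)\}\alpha$, uniformly in $l$.

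On $E_l$ there is no crossing above $T$, since at most $T/2$ null hypotheses are false. For $r\ge2$ we have $N_1(r)\le r-2$, unless $r=bw+1$ and all of block $b$ is early, in which case $N_1(r)=r-1$. Only an active block can be entirely early.

For small $\alpha$ all $H$ active blocks exist. At least one of them is entirely early with conditional probability $1-(1-2^{-k})^H=1-o(1)$. When this happens, $V=1$ and $R\le l+Hw$. Therefore

$$\mathrm{FDR}\ge\{1-o(1)\}\,\alpha\sum_{l\le T/4}\frac1{l+Hw}=\{1-o(1)\}\,\alpha\log(1/\alpha).\qquad\square$$

3.3. *Independence of increasing order.* We now fix $\alpha$ and let $k$ grow. The lower bound rests on the fact that a sum of $k$-wise independent signs can have a polynomial tail. The connection between such sums and the moment problem is well known [2]. We include a proof of the version we need.

LEMMA 3.1. *There is a constant $\gamma_k\in(0,1)$ with the following property. For every $K\ge1$ and all sufficiently large $d$, there exist $k$-wise independent symmetric signs $\xi_1,\ldots,\xi_d$ such that $Pr\{\sum\xi_i\ge4K\sqrt d\}\ge\gamma_kK^{-k}$.*

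PROOF. Start from independent signs. Put $Z=d^{-1/2}\sum\xi_i$ and $A=\{4K\le Z\le5K\}$. Let $q$ be the polynomial of degree at most $k$ satisfying

$$E\{q(Z)Z^lI(|Z|\le1)\}=E(Z^l\mid A),\qquad l=0,\ldots,k.$$

By the central limit theorem, the matrix of this system converges to a positive definite matrix that depends only on $k$. Hence, for a suitable $\gamma_k$ and all large $d$, we have $|q|\le K^k/\gamma_k$ on $[-1,1]$.

Now use the nonnegative density

$$1+\gamma_kK^{-k}\Big\{\frac{I(A)}{Pr(A)}-q(Z)I(|Z|\le1)\Big\}.$$

For a product of at most $k$ distinct signs, the conditional expectation given $Z$ is a polynomial in $Z$ of degree at most $k$. The total mass and the $k$th order marginals are therefore unchanged. The event $A$ now has probability at least $\gamma_kK^{-k}$. □

THEOREM 3.3. *For every $\alpha\in(0,1)$ and $k\ge2$, $B_k(\alpha)\ge2\alpha-\alpha^2$. Moreover,*

$$\lim_{k\to\infty}A_k(\alpha)=\lim_{k\to\infty}B_k(\alpha)=2\alpha-\alpha^2.$$

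PROOF. *Upper bound.* Fix $\varepsilon\in(0,1)$ and an integer $m\ge54/\varepsilon^4$. Let $R'$ be the largest crossing not exceeding $m$, and put $Q=\min\{1,N_0(R')/R'\}$, with $Q=0$ if there is no such crossing.

If $R\le m$, then $\mathrm{FDP}=Q$. By (2.3), outside an event of probability at most $\varepsilon$, $R>m$ implies $\mathrm{FDP}\le\alpha+\varepsilon$. Since $\max(Q,\alpha)\le\alpha+(1-\alpha)Q$, we get

$$\mathrm{FDR}\le\alpha+(1-\alpha)E(Q)+2\varepsilon.\tag{3.2}$$

Let $\Lambda=E\{N(m)\}$ and $\Lambda_0=\max(2m,4/\varepsilon)$. If $\Lambda\ge\Lambda_0$, Chebyshev's inequality gives $R'=m$ with probability at least $1-\varepsilon$. Then $E(Q)\le E\{N_0(m)\}/m+\varepsilon\le\alpha+\varepsilon$.

If $\Lambda<\Lambda_0$, we compare with independent $p$-values. Let $R_i'$ be the value of $R'$ when $X_i$ is set to zero. On $\{X_i\le R'\}$ we have $R'=R_i'$. Under independence it follows that

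$$E(Q)\le\sum_{i\text{ null}}E\{I(X_i\le R_i')/R_i'\}\le\alpha.$$

Under $k$-wise independence, Lemma 2.4 then gives $E(Q)\le\alpha+2(2\Lambda_0)^k/k!$.

Both cases and (3.2) show that $\limsup_kA_k(\alpha)\le2\alpha-\alpha^2+3\varepsilon$.

*Lower bound.* We construct a model in which (3.2) is nearly an equality. When the null $p$-values produce a crossing at a small rank, only true null hypotheses will be rejected. Otherwise there will be a crossing at a large rank, where the FDP is close to $\alpha$.

Fix $K\ge1$, and put $c=\gamma_kK^{-k}$ and $L=\lceil K/c\rceil$. For a large integer $M$, let

$$n=M^{2L},\qquad r_j=M^j,\qquad h_j=\sqrt{\alpha r_j},\qquad b_j=\lceil\alpha r_j+Kh_j\rceil,\qquad j=1,\ldots,L.$$

The nonnull $X_i$ are constants. They are placed at $r_1,\ldots,r_L$ in such numbers that $N_1(r_j)=r_j-b_j$. Thus $1-\pi_0\le M^{-L}$. All limits below are as $M\to\infty$.

Start with independent null variables, and let $I_j=(r_j/2,3r_j/2)$. For a null $X_i\in I_j$, write $X_i=r_j-\xi_i|X_i-r_j|$. Let $\mathcal G$ record the null $X_i$ lying outside $\bigcup I_j$, and, for each of the others, its interval $I_j$ and the distance $|X_i-r_j|$. Given $\mathcal G$, the signs $\xi_i$ are independent and symmetric. The event

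$$D=\{N_0(r)\ge r\text{ for some integer }1\le r\le M/2\}$$

belongs to $\mathcal G$. By the Simes identity [18] and (2.2), $Pr(D)\to\alpha$.

On $D$, keep the signs independent. On $D^c$, draw the $d_j$ signs belonging to $I_j$ as in Lemma 3.1, independently for different $j$. (If $d_j$ is too small for that lemma, keep them independent.) In either case any $k$ signs are conditionally independent and symmetric. So the null $p$-values remain uniform and $k$-wise independent.

On $D$ the new distribution agrees with the independent one. Under the latter, consider a crossing $r\in[r_j,r_{j+1})$, where $r_{L+1}=\infty$. It requires $N_0(r)\ge b_j+r-r_j$. Writing $G(u)=N_0(r_j+u)-N_0(r_j)$, we see that one of the following must occur:

$$N_0(r_j)\ge\alpha r_j+(K-1)h_j;\qquad G(\sqrt{h_j})\ge h_j;\qquad G(u)\ge u\text{ for some }u\ge\sqrt{h_j}.$$

The probability of the first event tends to $1-\Phi(K-1)$, where $\Phi$ is the standard normal distribution function. The other two probabilities tend to zero, by Markov's inequality and (2.2). If $D$ occurs and there is no crossing $r\ge r_1$, then $\mathrm{FDP}=1$. Hence

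$$\liminf E\{\mathrm{FDP}\cdot I(D)\}\ge\alpha-L\{1-\Phi(K-1)\}.\tag{3.3}$$

On $D^c$, write

$$N_0(r_j)=Y_j+\frac12\sum_{X_i\in I_j}\xi_i,\qquad Y_j=N_0(r_j/2)+d_j/2,$$

where the sum is over null indices. Each $Y_j$ is $\mathcal G$-measurable and is a sum of independent bounded terms. It has mean $\alpha r_j+O(1)$ and variance asymptotic to $3\alpha r_j/4$. Also, $\operatorname{Cov}(Y_j,Y_l)=O(r_j)$ for $j<l$. By the multivariate central limit theorem, the events $\{Y_j\ge\alpha r_j\}$ are asymptotically independent, each with probability $1/2$. Moreover, $d_j\ge\alpha r_j/2$ with probability tending to one.

When $Y_j\ge\alpha r_j$ and $d_j\ge\alpha r_j/2$, the event in Lemma 3.1 gives $N_0(r_j)\ge b_j$, so that $r_j$ is a crossing. It follows that $\limsup Pr\{D^c,\,R<r_1\}\le(1-c/2)^L$. By (2.3), $N_0(r)/r\to\alpha$ in probability, uniformly over $r_1\le r\le n$. Therefore

$$\liminf E\{\mathrm{FDP}\cdot I(D^c)\}\ge\alpha\{1-\alpha-(1-c/2)^L\}.\tag{3.4}$$

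Add (3.3) and (3.4), and let $K\to\infty$. Since $L=O(K^{k+1})$ and $cL\ge K$, both error terms vanish. Thus $B_k(\alpha)\ge\alpha+\alpha(1-\alpha)$. As $B_k\le A_k$, the theorem follows. □

REMARK 3.1. The theorem of Benjamini and Hochberg [3] holds for every fixed value of the nonnull $p$-values, provided that the null $p$-values are mutually independent. The nonnull $p$-values in the last construction are fixed. So the theorem fails at every level if mutual independence is replaced by $k$-wise independence, however large $k$ is. At $\alpha=0.05$ the limit in Theorem 3.3 is $0.0975$.

**4. Positive dependence of finite order.** A density $h$ is MTP$_2$ if $h(x\vee y)h(x\wedge y)\ge h(x)h(y)$ for all $x$ and $y$, where the maximum and minimum are taken componentwise. The Simes inequality holds if the density of all $n$ $p$-values has this property [15]. In view of Theorem 2.1, one might expect MTP$_2$ of a fixed order to give at least a nontrivial bound free of $n$. It does not.

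THEOREM 4.1. *Let $k\ge2$ and $\alpha,\eta\in(0,1)$. There is an infinite exchangeable sequence of $U(0,1)$ null $p$-values such that every $k$ of them have a positive MTP$_2$ density, and yet the BH procedure applied to the first $n$ has $\mathrm{FDR}\ge1-\eta$ for all large $n$.*

PROOF. Fix an integer $L>4/\alpha$. For small $\tau>0$, define the cells

$$C_0=(\tau,1],\qquad C_a=(2^{-a}\tau,2^{1-a}\tau]\quad(1\le a<L),\qquad C_L=(0,2^{1-L}\tau].$$

Let $D=(D_1,\ldots,D_L)$ be a bounded nonnegative random vector with $E(D_a)=1$ for all $a$. Put $D_0=(1-\sum_{a\ge1}|C_a|D_a)/(1-\tau)$, where $|C_a|$ denotes length. Given $D$, let the $p$-values be independent with density $D_a$ on $C_a$.

Each $p$-value is then $U(0,1)$. The density of $k$ of them on $C_{a_1}\times\cdots\times C_{a_k}$ is $h(\mathbf a)=E(\prod_iD_{a_i})$. This depends only on the moments of $D$ of degree at most $k$. We construct one distribution of $D$ that makes $h$ MTP$_2$, and then a second one with the same moments that forces a rejection.

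*The first distribution.* Let $W_a=U^a\zeta_a$, where $U$ is uniform on $[1,2]$, the $\zeta_a$ are uniform on $[1-\delta,1+\delta]$, and all are independent. For large $\lambda$, put

$$\varepsilon=\lambda^{-3/2},\qquad m_a=\frac{1-\varepsilon\lambda E(W_a)}{1-\varepsilon}.$$

Then $m_a\to1$ as $\lambda\to\infty$. Let $D=\lambda W$ with probability $\varepsilon$, and $D=m$ otherwise.

A positive function on a product of chains is MTP$_2$ if it is TP$_2$ in each pair of arguments [12]. The cell index is a monotone function of the $p$-value. So it suffices to show that

$$\frac{h(\mathbf a+e_i+e_j)\,h(\mathbf a)}{h(\mathbf a+e_i)\,h(\mathbf a+e_j)}>1\qquad\text{for }i\ne j\text{ and }a_i,a_j<L,\tag{4.1}$$

where $e_i$ is the $i$th unit vector.

Let $p$ be the number of nonzero entries of $\mathbf a$, let $s=\sum a_i$, and put $u_s=E(U^s)$. The sequence $u_s$ is strictly increasing and strictly log-convex. Let first $\tau\to0$, so that $D_0\to1$ uniformly, then $\lambda\to\infty$, and then $\delta\to0$. In this iterated limit, $h(\mathbf a)\to1$ if $p\le1$, and $h(\mathbf a)/(\varepsilon\lambda^p)\to u_s$ if $p\ge2$. There are four cases for the ratio in (4.1).

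- If $p\ge2$, it tends to $u_{s+2}u_s/u_{s+1}^2>1$.
- If $p=1$ and the nonzero entry is $a_i$ or $a_j$, it tends to $u_{s+2}/u_{s+1}>1$.
- If $p=1$ and $a_i=a_j=0$, it is of order $1/(\varepsilon\lambda)=\lambda^{1/2}$.
- If $p=0$, it is of order $\varepsilon\lambda^2=\lambda^{1/2}$.

There are finitely many inequalities. We can therefore fix $\delta>0$ so that (4.1) holds for every large $\lambda$, provided that $\tau$ is then taken small enough.

*The second distribution.* Let $J$ be uniform on $\{1,\ldots,L\}$. Let $Y$ have $J$th component $Lm_J$ and all other components zero, so that $E(Y)=m$. Choose the polynomial $q$ of degree at most $k$ that satisfies, for all multi-indices $\beta$ with $|\beta|\le k$,

$$E\{q(W)W^\beta\}=\frac{(1-\varepsilon)\{m^\beta-E(Y^\beta)\}}{\varepsilon\lambda^{|\beta|}}.\tag{4.2}$$

Since $W$ has a density on $\mathbb R^L$, the matrix of this system is positive definite. It does not depend on $\lambda$. The right-hand side is zero for $|\beta|\le1$ and is $O(\lambda^{-1/2})$ otherwise. As $W$ is bounded, $|q(W)|\le1$ for large $\lambda$.

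Let $W'$ have density $1+q$ with respect to the distribution of $W$. Now let $D=\lambda W'$ with probability $\varepsilon$, and $D=Y$ otherwise. By (4.2), the moments of $D$ of degree at most $k$ are the same as before. The $k$th order densities are therefore unchanged.

Take $\lambda$ so large that also $\varepsilon<\eta$ and every $m_a\ge1/2$, and then take $\tau$ small. When $D=Y$, the conditional distribution function of a $p$-value at $t=2^{1-J}\tau$ is

$$Lm_J|C_J|\ge Lt/4>t/\alpha.$$

By the law of large numbers, the number $r$ of $p$-values not exceeding $t$ eventually satisfies $r>nt/\alpha$. Then $P_{r:n}\le t<r\alpha/n$, so there is a rejection. All null hypotheses are true, and hence $\liminf_n\mathrm{FDR}\ge1-\varepsilon>1-\eta$. □

**5. Concluding remarks.** The three classical theorems respond differently when their assumptions are restricted to a finite order. The Simes inequality under independence survives up to a term of order $\alpha^k\log(1/\alpha)$. FDR control under independence loses a factor of at least $2-\alpha$, but the loss does not grow with the number of tests. Under positive dependence nothing survives. In particular, checking that the test statistics are positively dependent in pairs does not by itself justify the BH procedure.

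Theorem 3.1 also yields valid procedures. With pairwise independent null $p$-values, the BH procedure controls the FDR at $\alpha$ when it is run at any level $\alpha'$ with $\alpha'\{\log(1/\alpha')+9\}\le\alpha$. By Theorem 3.2, this correction is of the right size as $\alpha\to0$. If the null and nonnull vectors are also independent of each other, the level $\alpha/9$ suffices.

The constant 9 has not been optimized, and we have not determined $B_k(\alpha)$ exactly for finite $k$. The examples in Section 3 also use the freedom in the nonnull distributions that the classical theorem allows. We do not know how far these lower bounds persist when the nonnull distribution functions are required to be concave.
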